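\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tmix}{t_{\rm mix}}

\begin{document}

\title{Cutoff for Oriented Kinetically Constrained Models on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the oriented Fredrickson--Andersen model on the $k$-ary tree of height $n$, in which a spin may be resampled when at least $j$ of its children are empty. For every $1\le j\le k$ and every density below the critical one, we prove total variation cutoff along the full sequence of heights. Cutoff was known for $j=k$ along a subsequence. For $j<k$ the window is bounded, and the main step is a comparison of the Hellinger and $L^2$ distances from equilibrium that is uniform in time and height. For $j=k$ we show that the mixing time divided by $n$ converges.
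\end{abstract}

\section{Introduction}

This paper is about the mixing time of oriented kinetically constrained models on regular trees. Such a model is specified by an integer $k\ge2$, a density $p\in(0,1)$ and a constraint $c:\{0,1\}^k\to\{0,1\}$ with $c(0,\dots,0)=1$. Let $\T_n$ be the $k$-ary tree with root $o$ and leaves at depth $n$, and let $\Omega_n=\{0,1\}^{\T_n}$. A vertex with spin $0$ is empty and one with spin $1$ is occupied. For $\eta\in\Omega_n$, let $c_u(\eta)$ be the value of $c$ at the spins of the children of $u$, with $c_u\equiv1$ if $u$ is a leaf. Each vertex has an independent rate one Poisson clock. A ring at $u$ is \emph{legal} if $c_u=1$ at that moment, and at a legal ring the spin of $u$ is replaced by an independent Bernoulli$(p)$ coin. This defines an irreducible chain $(\eta_t)$, reversible for the product Bernoulli$(p)$ measure $\pi$. Its law from $\omega$ is denoted by $\PP_\omega$ and its spectral gap by $\gamma_n$. Set $\gamma=\inf_n\gamma_n\le\gamma_0=1$ and $p_*=p\wedge(1-p)$.

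The basic example is the oriented Fredrickson--Andersen model OFA-$j$f, where $1\le j\le k$ and $c=1$ if and only if at least $j$ children are empty. Its critical density $p_c$ is the supremum of those $p$ for which $0$ is the only fixed point in $[0,1]$ of $x\mapsto p\,\PP(\mathrm{Bin}(k,x)\ge k-j+1)$. Thus $p_c=1$ for $j=1$ and $p_c=1/k$ for $j=k$.

Our interest is in
$$d_n(t)=\max_{\omega\in\Omega_n}\|\PP_\omega(\eta_t\in\cdot)-\pi\|_{TV},\qquad \tmix(n,\epsilon)=\inf\{t:d_n(t)\le\epsilon\}.$$
There is \emph{cutoff} if $\tmix(n,\epsilon)/\tmix(n,1-\epsilon)\to1$ for every $\epsilon\in(0,1)$. We prove cutoff for OFA-$j$f for all $1\le j\le k$ and all $p<p_c$. The statement for $j<k$ is in Section \ref{sec_flex}, and the one for $j=k$ is in Section \ref{sec_max}.

Let us compare this with earlier work. Questions about the model with $j=k$ go back to Aldous and Diaconis \cite{AD} (2002). Martinelli and Toninelli \cite{MT} (2013) proved, for every $j$, that
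\begin{equation}\label{gap}
\gamma>0\quad\text{if } p<p_c
\end{equation}
(see \cite[Theorem 2]{MT} and its proof), and deduced that the total variation and $L^2$ mixing times are both of order $n$. The critical case with $j=k$ was studied in \cite{CMRT2} (2015). Ganguly, Lubetzky and Martinelli \cite{GLM} (2015) considered $j=1$ and $j=k$. They obtained concentration results for the time of the first legal ring at the root, and for $j=k$ they deduced cutoff with a bounded window along an infinite sequence of heights. The restriction to a subsequence is typical of arguments in the manner of Dekking and Host \cite{DH} (1991). It is pointed out in \cite{GLM} that the method of Bramson and Zeitouni \cite{BZ} (2009), which removes it for branching random walks, runs into dependent increments here, and the passage to all heights is left open. We know of no earlier cutoff result for $j<k$. For oriented models on the lattice, see the pre-cutoff theorem of Chleboun \cite{Ch} (2026) and the cutoff theorem of Lin and Smith \cite{LS} (2026) for the North-East model.

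For $j<k$ we reduce total variation mixing to $L^2$ mixing. Lubetzky and Sly \cite{LuS} (2013) made a reduction of this kind for the Ising model on the lattice, by different means. We control a tree recursion by a Lyapunov function, as in \cite{BZ}. As in Fang \cite{F} (2012), the function is applied to a pair of recursion inequalities with matching linear parts. For $j=k$ we prove a law of large numbers for the time of the first legal ring at the root. This gives cutoff at all heights. It does not give a bounded window at all heights, and that part of the question in \cite{GLM} remains open.

To set up the recursion, fix $n$, $\omega\in\Omega_n$ and $t>0$. Let $h(\eta)=\PP_\omega(\eta_t=\eta)/\pi(\eta)$ and
$$H=-\log\pi(\sqrt h),\qquad D=\log\pi(h^2).$$
Write $H_n(t)$ and $D_n(t)$ for the maxima of $H$ and $D$ over $\omega$. H\"older's inequality gives $0\le 2H\le D$, and the usual bounds between the total variation and Hellinger distances give
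\begin{equation}\label{tv}
1-e^{-H}\le\|\PP_\omega(\eta_t\in\cdot)-\pi\|_{TV}\le\sqrt{2H}.
\end{equation}
Let $\xi_t$ be the restriction of $\eta_t$ to $\T_n\setminus\{o\}$. It consists of $k$ independent chains of height $n-1$. Let $h_i,H^{(i)},D^{(i)}$ be the above quantities for the $i$-th of these, and put $S_H=\sum_iH^{(i)}$ and $S_D=\sum_iD^{(i)}$.

Let $N_u(t)$ be the event that $u$ has no legal ring in $[0,t]$. Let $\chi_i$ be the indicator that the constraint at $o$ holds for both values of the spin of its $i$-th child; this is a function of the other children. Let $N^i(t)$ be the event that $o$ does not ring at any time $s\le t$ with $\chi_i(\xi_s)=1$, and set
$$\beta_n(t)=\max_{\omega,i}\PP_\omega(N^i(t)).$$
For $n=0$ we take $S_H=S_D=\beta_0=0$.

\begin{lemma}\label{bounds}
With $C_1=2^{3+3k/2}p_*^{-3}$, the following bounds hold for all $n$, $\omega$ and $t>0$:
\begin{equation}\label{easy}
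H\ge S_H,\qquad D\le S_D+\log(1/p_*),
\end{equation}
\begin{equation}\label{rec}
D\le\Big(1+\frac{16}{p_*}\big(\beta_n(t)+S_D\big)\Big)S_D+C_1(H-S_H).
\end{equation}
Moreover, $H\ge p_*^2e^{-2t}/8$ when $n=0$.
\end{lemma}
\begin{proof}
Let $g=\prod_ih_i$ and $a(\xi)=\PP_\omega(N_o(t)\mid\xi_t=\xi)$. The coins at $o$ are independent of the clock at $o$ and of $(\xi_s)$. Hence
\begin{equation}\label{product}
h=g\,(1+a\phi),\qquad \phi(\eta_o)=\frac{1_{\{\eta_o=\omega_o\}}}{\pi(\omega_o)}-1.
\end{equation}
Here $\pi(\phi)=0$, $1+\phi\le1/p_*$ and $p_*\le\pi(\phi^2)\le1/p_*-1$. Averaging over $\eta_o$ alone, which we denote by $\pi_o$, gives
$$\pi_o\big(\sqrt{1+a\phi}\big)=1-\frac12\pi_o\Big(\frac{a^2\phi^2}{(1+\sqrt{1+a\phi})^2}\Big)\le1-\frac{p_*^2a^2}{8}.$$
Since $\pi(\sqrt g)=e^{-S_H}$, we obtain $H\ge S_H$ and
\begin{equation}\label{lower}
\frac{p_*^2}{8}\pi(\sqrt g\,a^2)\le e^{-S_H}-e^{-H}\le H-S_H.
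\end{equation}
For $n=0$ we have $g=1$ and $a=e^{-t}$, which gives the last claim.

Next, $e^D=\pi(g^2)+\pi(\phi^2)\pi(g^2a^2)$ and $\pi(g^2)=e^{S_D}\ge1$. This gives the second bound in \eqref{easy}, and also
\begin{equation}\label{upper}
D\le S_D+\frac{1}{p_*}\frac{\pi(g^2a^2)}{\pi(g^2)}.
\end{equation}
Put $g_i=\prod_{l\ne i}h_l$ and $b_i=\PP_\omega(N^i(t)\mid\xi_t=\cdot)$. Neither function depends on the $i$-th subtree. Also $a\le b_i$, because $N_o(t)\subset N^i(t)$. Distinguishing whether all $h_i$ are at most $2$, we get
$$\pi(g^2a^2)\le2^{3k/2}\pi(\sqrt g\,a^2)+\sum_i\pi(h_i^2;h_i>2)\,\pi(g_i^2b_i^2).$$
As $x^2\le4(x-1)^2$ for $x>2$, and $\pi(g_ib_i)=\PP_\omega(N^i(t))$,
$$\frac{\pi(h_i^2;h_i>2)}{\pi(h_i^2)}\le4\big(1-e^{-D^{(i)}}\big)\le4D^{(i)},$$
$$\frac{\pi(g_i^2b_i^2)}{\pi(g_i^2)}\le\frac{2\pi(g_ib_i)+4\pi((g_i-1)^2)}{\pi(g_i^2)}\le2\beta_n(t)+4S_D.$$
Inserting these estimates and \eqref{lower} into \eqref{upper} proves \eqref{rec}.
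\end{proof}

Placing a maximizer of $H$ on each of the $k$ subtrees shows that $H_n(t)\ge kH_{n-1}(t)$. Therefore
\begin{equation}\label{geom}
H_{n-r}(t)\le k^{-r}H_n(t)\qquad(0\le r\le n).
\end{equation}

\section{Assumptions and statement of result for flexible constraints}\label{sec_flex}

We first treat constraints for which no single child is indispensable. Our assumptions are as follows.
\begin{itemize}
\item[(C1)] For each $i\in\{1,\dots,k\}$, the function $\chi_i$ is not identically zero.
\item[(C2)] The spectral gaps are bounded below, that is, $\gamma>0$.
\end{itemize}
For OFA-$j$f, (C1) holds exactly when $j<k$, and (C2) holds for $p<p_c$ by \eqref{gap}. The constraint is not required to be monotone. Let
$$t_n=\inf\{t\ge0:D_n(t)\le\log2\}$$
be the time at which the worst-case $L^2$ distance $\pi((h-1)^2)^{1/2}$ reaches $1$.

\begin{theorem}\label{thm1}
Assume (C1) and (C2). There is a constant $C=C(k,p,\gamma)$ such that, for all $n$, we have $\frac n2\log k-C\le t_n\le C(n+1)$ and
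\begin{align*}
d_n(t_n+s)&\le\tfrac12e^{-\gamma s}&&\text{for } s\ge0,\\
d_n(t_n-s)&\ge1-\exp(-e^{s/C}/C)&&\text{for } 0\le s<t_n.
\end{align*}
In particular, $\tmix(n,\epsilon)=t_n+O(1)$ for each $\epsilon\in(0,1)$. This applies to OFA-$j$f whenever $1\le j<k$ and $p<p_c$.
\end{theorem}

Section \ref{sec_lyap} derives Theorem \ref{thm1} from a bound on a Lyapunov function, and Section \ref{sec_analysis} proves that bound. Two standard estimates are collected in the appendix.

\section{A Lyapunov function and proof of Theorem \ref{thm1}}\label{sec_lyap}

By Lemma \ref{bounds}, $H>0$ for every $t>0$. We may thus define
$$\Lambda_n(t)=\max\Big\{C_1,\ \max_{\omega\in\Omega_n}\frac{D}{H}\Big\}.$$
This function would be large if a rare event carried a large part of $\pi(h^2)$. The next proposition rules this out.

\begin{proposition}\label{prop}
Under (C1) and (C2), there is a $\delta>0$ such that, for all $n$ and $t>0$,
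$$H_n(t)\le\delta\quad\text{implies}\quad\Lambda_n(t)\le eC_1.$$
\end{proposition}

We postpone the proof and first remove the smallness condition.

\begin{corollary}\label{cor}
Under (C1) and (C2), there is a constant $C_2$ such that $2H_n(t)\le D_n(t)\le C_2H_n(t)$ for all $n$ and $t>0$.
\end{corollary}
\begin{proof}
Only the upper bound for $H_n(t)>\delta$ needs an argument. Let $r$ be the least integer with $k^{-r}H_n(t)\le\delta$, so that $k^r\le kH_n(t)/\delta$. If $r\le n$, then $D_{n-r}(t)\le eC_1\delta$ by \eqref{geom} and Proposition \ref{prop}. Iterating \eqref{easy} gives
$$D_n(t)\le k^r\big(eC_1\delta+\log(1/p_*)\big).$$
If $r>n$, the same bound follows from \eqref{easy} alone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The function $D_n$ is continuous and non-increasing, and $D_n(0)\ge\log2$. Hence $D_n(t_n)=\log2$. The spectral gap gives
\begin{equation}\label{l2}
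e^{D_n(t+s)}-1\le e^{-2\gamma s}\big(e^{D_n(t)}-1\big),
\end{equation}
and the upper bound on $d_n(t_n+s)$ follows by Cauchy--Schwarz.

By \eqref{easy}, $e^{D_n(t_{n-1})}\le2^k/p_*$. With $C_3=(2\gamma)^{-1}\log(2^k/p_*)$, \eqref{l2} then yields $t_n\le t_{n-1}+C_3$, and likewise $t_0\le C_3$. Thus $t_n\le C_3(n+1)$. The lower bound on $t_n$ follows from
$$\log2=D_n(t_n)\ge2k^nH_0(t_n)\ge k^np_*^2e^{-2t_n}/4.$$

Finally, let $0\le s<t_n$ and $r=\lfloor s/C_3\rfloor\le n$. Then $t_n-s\le t_{n-r}$, so $D_{n-r}(t_n-s)\ge\log2$. Corollary \ref{cor} and \eqref{geom} give $H_n(t_n-s)\ge k^r(\log2)/C_2$, and \eqref{tv} finishes the proof.
\end{proof}

\section{Analysis of the Lyapunov function and proof of Proposition \ref{prop}}\label{sec_analysis}

According to \eqref{rec}, each level multiplies $\Lambda$ by a factor that is close to $1$ when $\beta$ and $S_D$ are small. We need these errors to be summable over the levels. For $S_D$ this comes from \eqref{geom}. For $\beta$ it comes from the second of the following lemmas, which is the only place where (C1) is used.

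\begin{lemma}\label{noring}
For all $\omega\in\Omega_n$, $u\in\T_n$, $t>0$ and $0\le s\le t$,
$$\PP_\omega(N_u(t-s))\le p_*^{-1}e^s\sqrt{2H_n(t)}.$$
\end{lemma}

\begin{lemma}\label{beta}
Under (C1) and (C2), there are constants $C_4,\kappa>0$ such that $\beta_n(t)\le C_4H_n(t)^\kappa$ for all $n$ and $t>0$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop} assuming Lemma \ref{beta}]
We omit $t$ from the notation. Choose $\delta$ so small that
\begin{equation}\label{delta}
\frac{16}{p_*}\Big(\frac{C_4\delta^\kappa}{1-k^{-\kappa}}+\frac{eC_1\delta}{1-k^{-1}}\Big)\le1.
\end{equation}
Suppose $H_n\le\delta$, and put $\epsilon_m=16p_*^{-1}(C_4H_m^\kappa+eC_1H_m)$. By \eqref{geom} and \eqref{delta}, $\sum_{m\le n}\epsilon_m\le1$. We show by induction on $m\le n$ that
$$\Lambda_m\le C_1\prod_{l=1}^m(1+\epsilon_l)\le eC_1.$$
For $m=0$ this is \eqref{rec}. Assume it for $m-1$ and take $\omega\in\Omega_m$. Then $S_D\le\Lambda_{m-1}S_H\le eC_1H_m$. By \eqref{rec} and Lemma \ref{beta},
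$$D\le(1+\epsilon_m)\Lambda_{m-1}S_H+C_1(H-S_H)\le(1+\epsilon_m)\Lambda_{m-1}H,$$
where we used $H\ge S_H$ and $\Lambda_{m-1}\ge C_1$. Hence $\Lambda_m\le(1+\epsilon_m)\Lambda_{m-1}$.
\end{proof}

\subsection{Proof of lemmas}

\begin{proof}[Proof of Lemma \ref{noring}]
Let $m$ be the height of the subtree rooted at $u$. By \eqref{product} for that subtree,
$$\PP_\omega(\eta_t(u)=\omega_u)-\pi(\omega_u)=(1-\pi(\omega_u))\,\PP_\omega(N_u(t)).$$
The left side is at most $\sqrt{2H_m(t)}\le\sqrt{2H_n(t)}$, by \eqref{tv} and \eqref{geom}. This proves the case $s=0$. With probability $e^{-s}$, independently of the past, the clock at $u$ does not ring in $(t-s,t]$. So $\PP_\omega(N_u(t))\ge e^{-s}\PP_\omega(N_u(t-s))$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{beta}]
The idea is that a tree which is very close to equilibrium at time $t$ has been close to equilibrium near its root for a long time. Put $\epsilon=H_n(t)$. As $\beta_n\le1$, we may assume that $n\ge1$ and that $\epsilon$ is smaller than a constant of our choice. Set
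$$r=\Big\lfloor\frac{\log(1/\epsilon)}{4\log(ek)}\Big\rfloor\ge1,\qquad s=\frac{r}{ke^2},$$
so that $k^re^s\le\epsilon^{-1/4}$. Lemma \ref{noring} gives $e^{-t}\le\PP_\omega(N_o(t))\le p_*^{-1}\sqrt{2\epsilon}$. Hence $s\le t$ when $\epsilon$ is small.

Let $U$ be the set of vertices of depth at most $r$. For $u\in U$, define $\tilde\eta_u$ to be an auxiliary independent Bernoulli$(p)$ variable on $N_u(t-s)$, and to be $\eta_{t-s}(u)$ otherwise. Given the clock at $u$ and all the randomness at vertices other than $u$ and its ancestors, $\tilde\eta_u$ is Bernoulli$(p)$. Revealing $U$ in order of decreasing depth, we see that the $\tilde\eta_u$ are i.i.d. So $\eta_{t-s}$ can be coupled to a sample of $\pi$ in such a way that the two agree on $U$, except with probability
$$\sum_{u\in U}\PP_\omega(N_u(t-s))\le k^{r+1}p_*^{-1}e^s\sqrt{2\epsilon}\le\sqrt2\,kp_*^{-1}\epsilon^{1/4}.$$

Run both configurations during $[t-s,t]$ with the same clocks and coins. If they start equal on $U$, then by Lemma \ref{speed} they stay equal at depth $1$, except with probability $(ks)^r/r!\le e^{-r}$. By (C1), $\pi(\chi_i)\ge p_*^k$. So by Lemma \ref{persist}, the stationary process has no ring at $o$ with $\chi_i=1$ during this interval with probability at most $e^{-\gamma p_*^ks/3}$. Altogether,
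$$\PP_\omega(N^i(t))\le\sqrt2\,kp_*^{-1}\epsilon^{1/4}+e^{-r}+e^{-\gamma p_*^ks/3}.$$
Each term is at most a constant times a positive power of $\epsilon$.
\end{proof}

\section{Cutoff for the maximally constrained model}\label{sec_max}

In this section $j=k$ and $p<1/k$. Then (C2) holds but (C1) fails, since one occupied vertex that is never updated can block all of its ancestors. Let $\tau_n$ be the time of the first legal ring at $o$ when all vertices are initially occupied, and let $F_n(t)=\PP(\tau_n>t)$.

\begin{theorem}\label{thm2}
Let $j=k$ and $p<1/k$. There is a $v\in(0,\infty)$ such that $\tmix(n,\epsilon)/n\to v$ for every $\epsilon\in(0,1)$, and $\tau_n/n\to v$ in probability.
\end{theorem}

We follow the scheme of the Hammersley--Kingman--Biggins theorem \cite{Ha,Ki,Bi}: a first moment bound from above and a branching argument from below. The increments are not independent, and we use monotonicity and the spectral gap in place of independence.

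Given a ray $o=u_0,u_1,\dots,u_n$, start a \emph{pointer} at $u_0$, and move it from $u_i$ to $u_{i+1}$ at the first legal ring of $u_i$ after its arrival there. It leaves the tree at the first legal ring of $u_n$ after its arrival at $u_n$. Let $X_t\in\{0,\dots,n+1\}$ be the number of moves by time $t$. We will use repeatedly that
\begin{itemize}
\item[(M)] two pointers on the same ray, driven by the same legal rings, never overtake each other.
\end{itemize}
The first lemma is based on the coupling of \cite{GLM}.

\begin{lemma}\label{reduce}
For $0\le r\le n$,
$$1-(1-F_{n-r}(t))^{k^r}-(kp)^r\le d_n(t)\le F_n(t)=\PP_\pi(X_t\le n\text{ on some ray}).$$
\end{lemma}

From now on we fix a ray, the choice being irrelevant by symmetry, and $b$ and $y$ denote nonnegative integers.

\begin{lemma}\label{apriori}
For $0<\theta<\gamma$ and $b\le n$,
$$\sum_{y\ge0}e^{\theta y}\,\PP_\pi(X_y\le b)\le e^{\gamma b}(1-e^{\theta-\gamma})^{-b-1}.$$
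\end{lemma}

Call a triple $(b,y,w)$ with $w\in(0,1]$ \emph{admissible} if the following holds for all large $n$. For every set $A$ of configurations strictly below $u_b$ with $\pi(A)\ge1/2$,
$$\PP_\xi\big(X_y\le b,\ \xi_y\text{ restricted below }u_b\text{ lies in }A\big)\ge w$$
for all $\xi$ in a set of $\pi$-measure at least $3/4$. By (M) and the Markov property at time $y$,
\begin{equation}\label{compose}
\text{if $(b,y,w)$ and $(b',y',w')$ are admissible, so is $(b+b',y+y',ww')$.}
\end{equation}

The next lemma gives two simple families of admissible triples. The one after it shows that admissible triples account for the exponential moments of the passage time.

\begin{lemma}\label{examples}
(a) There are $y_0$ and $w_0$ such that $(b,y_0,w_0)$ is admissible for every $b$.

(b) For each $\epsilon>0$ there is an admissible triple $(0,y,w)$ with $y\ge1$ and $w\ge e^{-(\gamma+\epsilon)y}$.
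\end{lemma}

\begin{lemma}\label{laplace}
For $0<\theta<\gamma$ there is a constant $C$ with the following property. For every $b\ge1$ there is a $z\ge1$ such that
\begin{itemize}
\item[(a)] $\displaystyle\limsup_{n\to\infty}\frac1n\log\sum_{y\ge0}e^{\theta y}\,\PP_\pi(X_y\le n)\le\frac{\log(Cz)}{b}$, where the $n$-th term refers to $\T_n$;
\item[(b)] either $z\le C$, or $z\le(2b)^Ce^{\theta y}w$ for some admissible triple $(b,y,w)$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm2} assuming Lemmas \ref{reduce}--\ref{laplace}]
Define
$$v=\sup\{y/b:\ (b,y,w)\text{ is admissible and }k^bw>1\}.$$
The set is nonempty by Lemma \ref{examples}(a). Any triple in it has $b\ge1$ and $\PP_\pi(X_y\le b)\ge\frac34k^{-b}$ for large $n$, so $v<\infty$ by Lemma \ref{apriori}.

\emph{Upper bound.} Consider the points $(y-vb,\ \log w+b\log k)\in\mathbb{R}^2$ given by admissible triples. By \eqref{compose} they are closed under addition, and by the definition of $v$ none of them lies in the open positive quadrant. The convex cone they generate also misses that quadrant, since coefficients can be perturbed to rationals and then scaled to integers. So there are $\theta_0,\rho\ge0$, not both zero, such that
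$$\theta_0(y-vb)+\rho(\log w+b\log k)\le0$$
for all admissible triples. Lemma \ref{examples}(b) gives $\theta_0\le\rho\gamma$. We may therefore take $\rho=1$, and then $\theta_0\le\gamma$ and
\begin{equation}\label{sep}
\theta_0y+\log w\le b\,(\theta_0v-\log k).
\end{equation}
Letting $b\to\infty$ in Lemma \ref{examples}(a) gives $\theta_0v\ge\log k$. In particular $\theta_0>0$ and $v>0$.

Take $0<\theta<\theta_0$. Since $\log w\le0$, \eqref{sep} gives $\theta y+\log w\le b(\theta/\theta_0)(\theta_0v-\log k)$. In both cases of Lemma \ref{laplace}(b), it follows that
$$\log z\le b\,\frac{\theta}{\theta_0}(\theta_0v-\log k)+O(\log(2b)).$$
Now use $F_n(xn)\le k^n\PP_\pi(X_{\lfloor xn\rfloor}\le n)$ and Lemma \ref{laplace}(a), and let $b\to\infty$. We obtain
$$\limsup_{n\to\infty}\frac1n\log F_n(xn)\le\log k-\theta x+\frac{\theta}{\theta_0}(\theta_0v-\log k).$$
As $\theta\uparrow\theta_0$, the right side tends to $-\theta_0(x-v)$. So $d_n(xn)\le F_n(xn)\to0$ for every $x>v$.

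\emph{Lower bound.} Let $0<x<v$. By \eqref{compose} there is an admissible triple $(b,y,w)$ with $y/b>x$ and $k^bw\ge4$. Let $n_0$ be a height from which the defining property holds, and fix $m\in[n_0,n_0+b)$. We claim that, for every $i\ge0$, the set
$$A_i=\big\{\xi:\ \PP_\xi(X_{iy}\le m+ib\text{ on some ray of }\T_{m+ib})\ge k^{-b}\big\}$$
has $\pi$-measure at least $1/2$. This is clear for $i=0$.

Assume the claim for $i-1$, and work on $\T_{m+ib}$. Let $\mathcal N\le k^b$ be the number of vertices $u$ of depth $b$ such that $X_y\le b$ on the rays through $u$ and $\xi_y$ restricted below $u$ lies in $A_{i-1}$. After time $y$ the subtrees of these vertices evolve independently. By (M), the probability in the definition of $A_i$ is therefore at least
$$\EE_\xi\big[1-(1-k^{-b})^{\mathcal N}\big]\ge\tfrac12k^{-b}\,\EE_\xi\mathcal N.$$
Each $u$ contributes at least $w$ to $\EE_\xi\mathcal N$, except for $\xi$ in a set of measure at most $1/4$. By Markov's inequality, there is a set of $\xi$ of measure at least $1/2$ on which at least half of the vertices $u$ do so. On that set $\EE_\xi\mathcal N\ge k^bw/2\ge2$, and the claim follows.

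By Lemma \ref{reduce}, $F_{m+ib}(iy)\ge k^{-b}/2$. As $y/b>x$, we get $F_{n-r}(xn)\ge k^{-b}/2$ for each fixed $r$ and all large $n$. Letting $n\to\infty$ and then $r\to\infty$ in Lemma \ref{reduce} gives $d_n(xn)\to1$, and hence $F_n(xn)\to1$.
\end{proof}

\subsection{Proof of lemmas}

\begin{proof}[Proof of Lemma \ref{reduce}]
Run the process from the all-occupied configuration, and let $\tau(u)$ be the time of its first legal ring at $u$. Run any other copy with the same clocks and coins. We claim that the two agree on the subtree of $u$ from time $\tau(u)$ on, and that $\tau(u)$ is the first legal ring at $u$ of the other copy after time $\max_{u'}\tau(u')$. Here $u'$ ranges over the children of $u$, and the maximum is $0$ for a leaf. This follows by induction from the leaves. Before $\max_{u'}\tau(u')$, some child is occupied in the first copy, so that copy has no legal ring at $u$. Afterwards the copies have the same legal rings at $u$.

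All copies thus agree from time $\tau_n$ on, and $d_n\le F_n$. Take the other copy to be stationary. Then $\tau_n\le t$ if and only if, on every ray, it has legal rings at $u_n,\dots,u_0$ in this order during $[0,t]$. Each resampling move is symmetric with respect to $\pi$, so the stationary process together with its legal rings is invariant under time reversal. This gives the formula for $F_n$.

Finally, if $\tau(u)>t$ for some $u$ of depth $r$, then $u$ and all its ancestors are occupied at time $t$ in the first copy. Such a vertex exists with probability $1-(1-F_{n-r}(t))^{k^r}$. Under $\pi$, an occupied path from $o$ to depth $r$ exists with probability at most $(kp)^r$.
\end{proof}

In the remaining proofs, norms, scalar products and adjoints are those of $L^2(\pi)$. Let $P_t$ be the semigroup of $(\xi_t)$, whose gap is at least $\gamma$, and let $\mathcal L^-$ be its generator. For fixed $b$, define
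$$K_yf(\xi)=\EE_\xi[f(\xi_y);X_y\le b].$$
For $b=0$, the Feynman--Kac formula gives $K_y=e^{-y\mathcal A_n}$ with $\mathcal A_n=-\mathcal L^-+c_o$. Let $\alpha_n$ be the smallest eigenvalue of $\mathcal A_n$. The space $L^2(\Omega_n,\pi)$ is the orthogonal sum of the functions $f(\xi)$ and the functions $(\eta_o-p)f(\xi)$. Minus the generator of $(\eta_t)$ acts on $f$ as $-\mathcal L^-$ on the first summand and as $\mathcal A_n$ on the second. Hence $\gamma_n=\gamma_{n-1}\wedge\alpha_n$. Since $\gamma_0=\alpha_0=1\ge\alpha_1$,
\begin{equation}\label{alpha}
\gamma=\inf_{n\ge1}\alpha_n.
\end{equation}

\begin{proof}[Proof of Lemma \ref{apriori}]
The chain $(\eta_t)$ killed at the first legal ring of $u_i$ has generator $-\sum_{u\ne u_i}c_u(I-\pi_u)-c_{u_i}$, where $\pi_u$ averages over the spin at $u$. Each $c_u(I-\pi_u)$ is a nonnegative operator. Dropping those with $u$ not below $u_i$, we see that the killed semigroup at time $1$ has norm at most $e^{-\alpha_{n-i}}\le e^{-\gamma}$.

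On $\{X_y\le b\}$ there are at most $\binom{y+b}{b}$ possible sequences $(X_0,X_1,\dots,X_y)$. For each of them the pointer rests at a prescribed vertex during at least $y-b$ unit intervals. Thus $\PP_\pi(X_y\le b)\le\binom{y+b}{b}e^{-\gamma(y-b)}$, and we sum over $y$.
\end{proof}

All our admissible triples come from the following criterion.

\begin{lemma}\label{criterion}
Fix $b$, $y$ and $0<w\le\lambda$. Suppose that for all large $n$ there are sets $A,A'$ such that $K=1_AK_y1_{A'}$ satisfies
$$\pi(K1)\ge w,\qquad K1\le\lambda,\qquad K^*1\le\lambda.$$
Then $(b,\,y+2s,\,e^{-2s}w/8)$ is admissible, where $s=\lceil\gamma^{-1}\log(16\lambda/w)\rceil$.
\end{lemma}
\begin{proof}
Let $E$ be a set depending only on the spins strictly below $u_b$, with $\pi(E)\ge1/2$, and put $f=KP_s1_E$. Then $0\le f\le\lambda$ and
$$\pi(f)=\langle K^*1,P_s1_E\rangle\ge w/2-\lambda e^{-\gamma s}\ge w/4.$$
Since $\|P_sf-\pi(f)\|\le\lambda e^{-\gamma s}\le w/16$, we have $P_sf\ge w/8$ outside a set of measure at most $1/4$.

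Now require that $u_0$ does not ring in $[0,s]$ and that $u_b$ does not ring in $(s+y,2s+y]$. Each requirement has probability $e^{-s}$ and is independent of the evolution strictly below that vertex during that interval. Hence
$$\PP_\xi(X_{y+2s}\le b,\ \xi_{y+2s}\in E)\ge e^{-2s}P_sf(\xi).\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{examples}]
For (a), apply Lemma \ref{criterion} with $y=0$, $w=\lambda=1$ and $A=A'$ the whole space.

For (b), use \eqref{alpha} to choose $\ell\ge1$ with $\alpha_\ell\le\gamma+\epsilon/2$, and let $f$ be a corresponding eigenfunction with $\|f\|=1$. Regard $f$ as a function on $\T_n$ for $n\ge\ell$. The only change in its quadratic form is that the vertices of depth $\ell$ become constrained, so $\langle f,\mathcal A_nf\rangle\le\gamma+\epsilon/2$. Since $\mathcal A_n\ge\gamma$, the spectral projection $Q$ of $\mathcal A_n$ on $[\gamma,\gamma+\epsilon]$ satisfies $\|Qf\|^2\ge1/2$.

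Let $\epsilon'=(5\|f\|_\infty)^{-2}$, $\lambda=e^{-\gamma y}/\epsilon'$ and $A=\{K_y1\le\lambda\}$, with $b=0$. Since $\pi(K_y1)\le e^{-\gamma y}$, we have $\pi(A^c)\le\epsilon'$. So $\|f1_{A^c}\|\le1/5$ and $\|Q(f1_A)\|\ge1/2$. As $K_y$ has a nonnegative kernel,
$$\langle1_A,K_y1_A\rangle\ge\frac{\langle f1_A,K_y(f1_A)\rangle}{\|f\|_\infty^2}\ge\frac{e^{-(\gamma+\epsilon)y}}{4\|f\|_\infty^2}.$$
The operator $K_y$ is self-adjoint, so Lemma \ref{criterion} applies with $A'=A$ and $s\le\epsilon y/\gamma+O(1)$. For large $y$ it gives an admissible triple $(0,y',w')$ with $y'\ge y$ and $w'\ge e^{-(\gamma+2\epsilon+2\epsilon/\gamma)y'}$. Since $\epsilon$ is arbitrary, (b) follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{laplace}]
In this proof $C$ denotes constants that depend on $k,p,\theta$ but not on $b$ or $n$. Write $P=P_1$, and fix $\epsilon_0>0$ with $e^\theta(\epsilon_0+e^{-\gamma})<1$. If $\pi(B^c)\le\epsilon_0$, then $\|1_{B^c}P1_{B^c}\|\le\epsilon_0+e^{-\gamma}$ by the spectral gap. Therefore
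\begin{equation}\label{R}
R_B=\sum_{i\ge0}e^{\theta i}(1_{B^c}P)^i\quad\text{satisfies}\quad\|R_B\|\le C.
\end{equation}
The $i$-th term of $R_B$ describes a path of $i$ unit steps that is outside $B$ at times $0,\dots,i-1$.

By Lemma \ref{apriori}, applied with an exponent in $(\theta,\gamma)$, there is a $Y\le Cb$ such that $\sum_{y>Y}e^{\theta y}\PP_\pi(X_y\le b)\le1$ for all $n\ge b$. On $\T_n$, put
$$\hat K=\sum_{y\ge0}e^{\theta y}K_y,\qquad\bar K=\sum_{y\le Y}e^{\theta y}K_y,\qquad G_n=\bar K1,\qquad G_n^*=\bar K^*1.$$
The function $K_y1(\xi)$ is the probability under $\PP_\xi$ of an event determined by the clocks and spins of depth at most $b+1$ during $[0,y]$. By time reversal, the same is true of $K_y^*1(\xi)$. So by Lemma \ref{speed} there is an $\ell>b$ such that
\begin{equation}\label{local}
|G_n-G_\ell|\le1\quad\text{and}\quad|G_n^*-G_\ell^*|\le1\qquad\text{for all } n\ge\ell.
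\end{equation}
Here $G_\ell$ and $G_\ell^*$ are viewed as functions of the spins of depth at most $\ell$. We take $z=\pi(G_\ell)=\pi(G^*_\ell)\ge1$. Then $\pi(\hat K1)\le z+2\le3z$ for $n\ge\ell$.

\emph{Proof of (a).} Let $n\ge\ell$ and $B=\{\hat K1\le6z/\epsilon_0,\ \hat K^*1\le6z/\epsilon_0\}$. Then $\pi(B^c)\le\epsilon_0$, and $\|1_B\hat K1_B\|\le6z/\epsilon_0$ by Schur's test. Put
$$\Phi_n(\xi)=\sum_{y\ge0}e^{\theta y}\PP_\xi(X_y\le n),$$
and view $\Phi_{n-b}$ as a function of the spins strictly below $u_b$.

Suppose that $X_y\le n$. Let $\sigma$ be the first integer time with $X_\sigma\ge b$, or $\sigma=y$ if there is no such time in $[0,y]$. By (M), a pointer started at $u_b$ at time $\sigma$ is still in the tree at time $y$. Either $\xi$ is outside $B$ at all integer times before $\sigma$, or there are a first and a last integer time $s_1\le s_2<\sigma$ at which it lies in $B$. In the second case, again by (M), a pointer started at $u_0$ at time $s_1$ makes at most $b$ moves by time $s_2$. Summing over $s_1,s_2,\sigma,y$ and using the Markov property, we get
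$$\Phi_n\le R_B\Phi_{n-b}+e^\theta R_B1_B\hat K1_BPR_B\Phi_{n-b}.$$
By \eqref{R}, $\|\Phi_n\|\le Cz\|\Phi_{n-b}\|$. Each of the finitely many $\|\Phi_m\|$ with $m<\ell$ is finite, by Lemma \ref{apriori}. Iterating proves (a).

\emph{Proof of (b).} Let $A=\{G_\ell\le z/\epsilon_0\}$ and $A'=\{G_\ell^*\le z/\epsilon_0\}$. Their complements have measure at most $\epsilon_0$. By \eqref{local}, $G_n\le2z/\epsilon_0$ on $A$ and $G_n^*\le2z/\epsilon_0$ on $A'$, for all $n\ge\ell$.

Decompose the event $\{X_y\le b\}$ according to the first integer time in $[0,y]$ at which $\xi$ lies in $A$, if there is one, and restart the pointer at that time. By (M) and \eqref{R},
$$z-1\le\pi(G_n)\le\langle1,R_A(1_AG_n)\rangle+\langle1,R_A1\rangle\le C\sqrt{z\,\pi(1_AG_n)}+C.$$
Next decompose according to the last integer time in $[0,y]$ at which $\xi$ lies in $A'$. Since $X$ is non-decreasing,
\begin{align*}
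\pi(1_AG_n)&\le\big\langle1_A,\bar K1_{A'}(I+e^\theta PR_{A'})1\big\rangle+\langle1,R_{A'}1\rangle\\
&\le C\|1_{A'}\bar K^*1_A\|+C\le C\sqrt{z\,\langle1_A,\bar K1_{A'}\rangle}+C.
\end{align*}
The last step uses $\bar K^*1_A\le G_n^*\le2z/\epsilon_0$ on $A'$. The two displays show that either $z\le C$, or $\langle1_A,\bar K1_{A'}\rangle\ge z/C$ for all $n\ge\ell$.

Assume the second alternative. The sets $A$ and $A'$ depend only on the spins of depth at most $\ell$, so each $\langle1_A,K_y1_{A'}\rangle$ converges as $n\to\infty$, by Lemma \ref{speed}. Hence there is a single $y\le Y$ such that, for all large $n$,
$$\langle1_A,K_y1_{A'}\rangle\ge w:=\frac{ze^{-\theta y}}{Cb}.$$
Lemma \ref{criterion} now applies with $\lambda=2ze^{-\theta y}/\epsilon_0$, for which $\lambda/w\le Cb$. It gives an admissible triple $(b,y',w')$ with $y'\ge y$ and $w'\ge(2b)^{-C}w$. This proves (b).
\end{proof}

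\section*{Appendix}

We prove the two standard estimates used above. The first is finite speed of propagation. The second is a persistence bound of the type found in \cite{CMRT1}.

\begin{lemma}\label{speed}
Let $1\le\ell\le r$. Run two copies of the process with the same clocks and coins, either on the same tree or on two trees of heights at least $r$. If they initially agree at all depths up to $r$, then the probability that they disagree at some depth up to $\ell$ at some time in $[0,s]$ is at most $k^rs^{r-\ell+1}/(r-\ell+1)!$.
\end{lemma}
\begin{proof}
A disagreement can appear at a vertex of depth at most $r$ only when that vertex rings. If the depth is less than $r$, one of its children must already disagree. So there is a path $u_r,\dots,u_\ell$ going up from depth $r$ to depth $\ell$ whose vertices ring in this order during $[0,s]$. There are at most $k^r$ such paths.
\end{proof}

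\begin{lemma}\label{persist}
Let $\chi$ be a $\{0,1\}$-valued function of $\xi$. Under $\PP_\pi$, the probability that $o$ does not ring at any time $t\le s$ with $\chi(\xi_t)=1$ is at most $e^{-\gamma\pi(\chi)s/3}$.
\end{lemma}
\begin{proof}
The probability equals $\EE_\pi\exp(-\int_0^s\chi(\xi_t)dt)$. By the Feynman--Kac formula it is at most $e^{-\mu s}$, where $\mu$ is the minimum of $\mathcal E(f)+\pi(\chi f^2)$ over $\pi(f^2)=1$ and $\mathcal E$ is the Dirichlet form of $(\xi_t)$. For such $f$ we have $\pi(\chi)\pi(f)^2\le2\pi(\chi f^2)+2\mathrm{Var}_\pi(f)$. Therefore
$$\pi(\chi)\le2\pi(\chi f^2)+3\mathrm{Var}_\pi(f)\le\frac3\gamma\big(\pi(\chi f^2)+\mathcal E(f)\big).\qedhere$$
\end{proof}

\begin{thebibliography}{99}
\bibitem{AD} D. Aldous and P. Diaconis, \emph{The asymmetric one-dimensional constrained Ising model: rigorous results}, J. Stat. Phys. 107 (2002), pp. 945--975.
\bibitem{Bi} J. D. Biggins, \emph{The first- and last-birth problems for a multitype age-dependent branching process}, Adv. Appl. Probab. 8 (1976), pp. 446--459.
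\bibitem{BZ} M. Bramson and O. Zeitouni, \emph{Tightness for a family of recursion equations}, Ann. Probab. 37 (2009), pp. 615--653.
\bibitem{CMRT1} N. Cancrini, F. Martinelli, C. Roberto and C. Toninelli, \emph{Kinetically constrained spin models}, Probab. Theory Relat. Fields 140 (2008), pp. 459--504.
\bibitem{CMRT2} N. Cancrini, F. Martinelli, C. Roberto and C. Toninelli, \emph{Mixing time of a kinetically constrained spin model on trees: power law scaling at criticality}, Probab. Theory Relat. Fields 161 (2015), pp. 247--266.
\bibitem{Ch} P. Chleboun, \emph{Linear time mixing and pre-cutoff for oriented kinetically constrained models}, arXiv:2609.30585 (2026).
\bibitem{DH} F. M. Dekking and B. Host, \emph{Limit distributions for minimal displacement of branching random walks}, Probab. Theory Relat. Fields 90 (1991), pp. 403--426.
\bibitem{F} M. Fang, \emph{Tightness for maxima of generalized branching random walks}, J. Appl. Probab. 49 (2012), pp. 652--670.
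\bibitem{GLM} S. Ganguly, E. Lubetzky and F. Martinelli, \emph{Cutoff for the East process}, Comm. Math. Phys. 335 (2015), pp. 1287--1322.
\bibitem{Ha} J. M. Hammersley, \emph{Postulates for subadditive processes}, Ann. Probab. 2 (1974), pp. 652--680.
\bibitem{Ki} J. F. C. Kingman, \emph{The first birth problem for an age-dependent branching process}, Ann. Probab. 3 (1975), pp. 790--801.
\bibitem{LS} N. Lin and A. Smith, \emph{Cutoff and a limit shape for the $d$-dimensional North-East model in the open ergodic regime}, arXiv:2612.15842 (2026).
\bibitem{LuS} E. Lubetzky and A. Sly, \emph{Cutoff for the Ising model on the lattice}, Invent. Math. 191 (2013), pp. 719--755.
\bibitem{MT} F. Martinelli and C. Toninelli, \emph{Kinetically constrained spin models on trees}, Ann. Appl. Probab. 23 (2013), pp. 1967--1987.
\end{thebibliography}

\end{document}
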